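\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\TG}{\mathsf G}
\newcommand{\TN}{\mathsf N}
\newcommand{\la}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{\bf Loss and recovery of Gibbsianness at prescribed times,\\
for every pair of temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
{\bf Abstract:}
Ising spins on $\Z^d$, $d\geq2$, are drawn from a translation-invariant Gibbs measure $\nu$ and then flip at positive, finite-range, translation-invariant rates that are in detailed balance with a Gibbs measure $\mu$. The two interactions have finite range and are not equivalent. For the law $\nu S(t)$ at time $t$ we prove:\\
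(1) Whatever the two interactions are, and for any two disjoint compact sets of positive times, there are rates for which $\nu S(t)$ is Gibbs on the first set and non-Gibbs on the second.\\
(2) Non-Gibbsianness on a prescribed compact set of positive times can be produced from any given rates, by changing them only near large cubes of plus spins.\\
(3) Gibbsianness can be lost when $\nu$ and $\mu$ are both product measures and the rates are nearest-neighbor. This happens in a soft Fredrickson--Andersen model.\\
(4) If $\mu$ is a product measure and $\nu$ has a high temperature, then $\nu S(t)$ is Gibbs for large $t$, for every choice of the rates.\\
The rates in (1) and (2) are built for the purpose. We do not settle whether the transition of the Ising model under independent spin flips is sharp.
\end{quote}

\section{Introduction}

When a spin system is suddenly put in contact with a new heat bath, one would like to describe its transient states by a time-dependent Hamiltonian. Van Enter, Fern\'andez, den Hollander and Redig \cite{EFHR} discovered that this may be impossible. The evolved measure can stop being Gibbs after a finite time, in the way that renormalized measures do \cite{EFS}, and it can become Gibbs again later.

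The results of \cite{EFHR} are arranged by two temperatures, that of the initial state and that of the dynamics. Gibbsianness is always kept for a short time (see also \cite{LNR}). It is kept forever when both temperatures are high. It is lost when a cold Ising ferromagnet in zero field is heated, and a magnetic field restores it at large times. Low-temperature dynamics was left open, with the expectation that many scenarios would be possible there. Detailed diagrams have since been obtained for mean-field models \cite{KLN,FHM}, including low-temperature dynamics \cite{EK}, for trees \cite{EEIK,BKS}, and for Widom--Rowlinson models \cite{JK,KK}. In these studies the loss of Gibbsianness is tied to a strong interaction in the initial state or in the equilibrium state.

A temperature, however, does not determine a dynamics. Detailed balance fixes the ratio of the rates of two opposite flips and leaves their common prefactor free. The high-temperature theorem of \cite{EFHR} rests on the expansion of \cite{MN}, so it needs the {\em rates} to be almost constant, and not only the interaction to be weak. In this paper we ask how much of the picture belongs to the two Hamiltonians and how much to the rates. The answers are these.
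\begin{enumerate}
\item[(1)] On a bounded time interval the Hamiltonians exclude no finite sequence of losses and recoveries. Gibbs and non-Gibbs behavior can be prescribed on any two disjoint compact sets of positive times (Theorem \ref{main}). This holds for every pair of inequivalent finite-range interactions. It covers, for example, the Ising model at any two different temperatures, however high, low or close to each other.
\item[(2)] Every Glauber dynamics, at any temperature, can be made to lose Gibbsianness at prescribed times by changing its rates only near large cubes of plus spins (Theorem \ref{rare}).
\item[(3)] No interaction is needed at all. A Bernoulli measure becomes non-Gibbs under a nearest-neighbor dynamics whose equilibrium is the uniform measure (Theorem \ref{FA}).
\item[(4)] For infinite-temperature dynamics the rates are eventually forgotten. For arbitrary rates, the transition kernel at large times is an exponentially small Gibbsian perturbation of the equilibrium measure (Theorem \ref{large}). So high-temperature initial states always recover, and the set of non-Gibbs times in (1) cannot in general be unbounded.
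\end{enumerate}

Section \ref{S2} fixes the notation. Section \ref{S3} gives a criterion for non-Gibbsianness that uses only free energies, and so avoids the selection of a hidden phase by distant spins. Section \ref{S4} applies it to the nearest-neighbor example, and Section \ref{S5} to arbitrary interactions. Section \ref{S6} treats large times. Section \ref{S7} discusses the mechanism and lists open problems.

\section{Notations and definitions}\label{S2}

\subsection{Configuration space}

Throughout, $d\geq2$ and $\Omega=\{-1,+1\}^{\Z^d}$. We write $\si^x$ for $\si$ with the spin at $x$ reversed, and $[\eta_\la]$ for the set of configurations that agree with $\eta$ on $\la$. Distances are taken in the supremum norm, but ``neighbor'' means one of the $2d$ nearest neighbors. A set is {\em independent} if it contains no two neighbors, and $N[A]$ is the union of $A$ and its neighbors. A site is even or odd according to the sum of its coordinates. Infinite-volume limits are taken along cubes.

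\subsection{Interactions and Gibbs measures}

A measure $\rho$ on $\Omega$ is {\em Gibbs} if it belongs to the set $\G(U)$ of Gibbs measures of some uniformly summable interaction $U$. Equivalently, each $d\rho^x/d\rho$ has a positive continuous version, where $\rho^x$ is the image of $\rho$ under $\si\mapsto\si^x$ (see \cite{Koz}, \cite[Section 2.4]{EFHR}).

We fix two translation-invariant interactions $U_\nu$ and $U_\mu$ of range at most $R$. Their single-site conditional probabilities are $\nu_x(\cdot|\si)$ and $\mu_x(\cdot|\si)$. The interactions are {\em equivalent} if $\nu_x=\mu_x$. As in \cite{EFHR}, $U$ has {\em high temperature} if
\begin{equation}\label{Dob}
\sup_x\sum_{A\ni x}(|A|-1)\sup_{\si,\si'}|U(A,\si)-U(A,\si')|<2 .
\end{equation}
In that case $|\G(U)|=1$ \cite[Chapter 8]{Geo}. Infinite temperature means that $U$ has only single-site terms.

\subsection{Dynamics}

A {\em Glauber dynamics for $U_\mu$} is a spin-flip dynamics whose rates $c(x,\si)$ are strictly positive, of finite range, translation invariant, and in detailed balance with $U_\mu$. These are exactly the rates
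\begin{equation}\label{rates}
c(x,\si)=\kappa(x,\si)\,\mu_x(-\si(x)|\si),
\end{equation}
where the {\em mobility} $\kappa$ is positive, local, translation invariant and independent of $\si(x)$. In words, the spin at $x$ is resampled from $\mu_x(\cdot|\si)$ at rate $\kappa(x,\si)$.

The semigroup is denoted by $S(t)$. We write $S_\la(t)$ and $\E^\la_\eta$ when the spins outside $\la$ are frozen and, in the second case, the process starts from $\eta$. Then $\nu S_\la(t)\to\nu S(t)$ weakly \cite{Lig}.

\subsection{Main question}

Let $\nu\in\G(U_\nu)$. If the interactions are equivalent, then $\nu$ is stationary. Otherwise we ask: {\em which sets $\{t:\nu S(t)\text{ is not Gibbs}\}$ can arise from a Glauber dynamics for $U_\mu$?}

\section{General facts}\label{S3}

In this section the dynamics and the time $t$ are fixed.

\subsection{Representation of the evolved measure}

If $\si$ and $\eta$ differ at finitely many sites, put
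\[
W(\si,\eta)=\sum_A\big[(U_\mu-U_\nu)(A,\si)-(U_\mu-U_\nu)(A,\eta)\big].
\]
This is bounded by a constant times the number of flipped sites. It is additive over sets of flipped sites that are more than $R$ apart. Define
\begin{equation}\label{Z}
Z_\la(\eta)=\E^\la_\eta\big[e^{W(\si_t,\eta)}\big].
\end{equation}
The first lemma is a form of the representation in \cite[Section 3.1]{EFHR}.

\begin{lemma}\label{suff}
Suppose that, for each $x$, $\log Z_\la(\eta^x)-\log Z_\la(\eta)$ converges uniformly in $\eta$ as $\la\uparrow\Z^d$. Then $\nu S(t)$ is Gibbs for every $\nu\in\G(U_\nu)$.
\end{lemma}

\begin{proof}
By detailed balance, $Z_\la$ is the density of $\nu S_\la(t)$ with respect to $\nu$. So the flip derivative of $\nu S_\la(t)$ at $x$ is $(d\nu^x/d\nu)(\eta)\,Z_\la(\eta^x)/Z_\la(\eta)$. This converges uniformly to a positive continuous function, which is then the flip derivative of the weak limit.
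\end{proof}

\begin{lemma}\label{free}
For $\nu\in\G(U_\nu)$, uniformly in $\eta$,
\[
\log\nu S(t)[\eta_\la]=\log\nu[\eta_\la]+\log Z_\la(\eta)+o(|\la|).
\]
\end{lemma}

\begin{proof}
Let $P$ be the law on $[0,t]$ of the process started from $\nu$. Let $P'$ be the law obtained when the rates at $x\in\la$ are replaced by $c(x,\si_\la\eta_{\la^c})$. Put $A=\{\si_t\in[\eta_\la]\}$. Detailed balance gives
\[
P'(A)=e^{O(|\partial\la|)}\,\nu[\eta_\la]\,Z_\la(\eta)\geq e^{-C|\la|}.
\]
The two sets of rates differ only in a boundary layer of bounded width. By Girsanov's formula, $|\log(dP/dP')|\leq C(|\partial\la|+M)$, where $M$ is the number of flips in that layer. Under both laws $M$ is dominated by a Poisson variable of mean $O(|\partial\la|)$. H\"older's inequality therefore gives, for each $p>1$,
\[
P(A)\leq P'(A)^{1-1/p}e^{C_p|\partial\la|},\qquad
P'(A)\leq P(A)^{1-1/p}e^{C_p|\partial\la|}.
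\]
Hence $|\log P(A)-\log P'(A)|\leq C|\la|/(p-1)+C_p'|\partial\la|$, and $p$ is arbitrary.
\end{proof}

\subsection{A necessary condition for Gibbsianness}\label{S3.2}

Partition $\Z^d$ into cubic {\em cells} of side $L$, labelled by $v\in\Z^d$. Let $\Delta$ be a cube of labels and $\la$ the union of the corresponding cells. Let $\eta$ carry the same pattern in every cell. Fix a second pattern, and let $\eta^V$ be $\eta$ with the second pattern substituted in the cells $v\in V$.

\begin{lemma}\label{add}
Suppose that $\nu\in\G(U_\nu)$ is translation invariant and that $\nu S(t)$ is Gibbs. Then there is a number $g$ with the following property. For every $\delta>0$ there is an $n$ such that
\[
\Big|\log\frac{Z_\la(\eta^V)}{Z_\la(\eta)}-g|V|\Big|\leq\delta|V|+o(|\Delta|),
\]
uniformly in the sets $V\subset\Delta$ whose points are at least $n$ apart.
\end{lemma}

\begin{proof}
Let $\rho$ be a translation-invariant Gibbs measure, and make the substitutions one at a time. The substitution in cell $v$ multiplies the $\rho$-probability of the cylinder on $\la$ by the average, over that cylinder, of a translate of one fixed positive continuous function. If $v$ is at distance at least $n$ from $\Delta^c$, then all configurations in this average agree with $\eta$ in the cells at distance less than $n$ from $v$. So the logarithm of the factor is within $\delta/2$ of a constant $g_\rho$ when $n$ is large. The other $O(n|\partial\Delta|)$ logarithms are bounded. Apply this to $\rho=\nu$ and $\rho=\nu S(t)$, and use Lemma \ref{free}.
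\end{proof}

\subsection{Dilute polymer gases}

A {\em polymer} is a finite non-empty subset of $\Z^d$ that is connected when points at distance at most $10$ are joined. At most $C^n$ polymers of size $n$ contain a given point. Given real weights $w(K)$, put
\[
\Xi=\sum_{E\subset\Delta}\ \prod_{K}w(K),
\]
where $K$ runs over the maximal polymers in $E$. We call $\Xi$ a {\em $\chi$-dilute gas} if $|w(K)|\leq\chi^{|K|}$ for all $K$. We use the following standard consequence of the theorem of Koteck\'y and Preiss \cite{KP}.

\begin{lemma}\label{KPl}
There are $\chi_0>0$ and $C$, depending only on $d$, such that every $\chi$-dilute gas with $\chi\leq\chi_0$ satisfies
\[
\Xi=\exp\sum_{A\subset\Delta}\varphi(A),\qquad|\varphi(A)|\leq(C\chi)^{|A|}.
\]
The sum runs over polymers. The term $\varphi(A)$ is a function of the weights $w(K)$, $K\subset A$, and this function is the same for all translates of $A$.
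\end{lemma}

\subsection{Criterion for non-Gibbsianness}

\begin{proposition}\label{crit}
There are $\lambda_0<\infty$ and $\chi_1>0$, depending only on $d$, for which the following holds. Let $\nu\in\G(U_\nu)$ be translation invariant, and let $\eta^V$ be as in Section \ref{S3.2}. Suppose that, uniformly in the independent sets $V\subset\Delta$,
\begin{equation}\label{HC}
Z_\la(\eta^V)=e^{O(|\partial\Delta|)}\,z_\Delta\,a^{|V|}
\sum_{I\subset\Delta\ \rm independent}\lambda^{|I|}\,b^{|V\setminus I|}\,\Xi(I,V),
\end{equation}
where:
\begin{enumerate}
\item $z_\Delta>0$, $a>0$, $0\leq b\leq\frac23$ (with $0^0=1$) and $\lambda\geq\lambda_0$;
\item $\Xi(I,V)$ is a $\chi_1$-dilute gas, and the weight of $K$ is a translation-invariant function of $K$ and of the parts of $I,V,\Delta$ within distance $10$ of $K$.
\end{enumerate}
Then $\nu S(t)$ is not Gibbs.
\end{proposition}

\begin{proof}
Put $\delta=1/100$. By Lemma \ref{KPl} we can choose $\chi_1$ so small that adding or removing one point of $I$ or $V$ changes $\log\Xi(I,V)$ by at most $\delta$. Let $\pi$ be the probability measure on independent subsets of $\Delta$ with weights $\lambda^{|I|}\Xi(I,\emptyset)$. Suppose that $\nu S(t)$ is Gibbs. By Lemma \ref{add} and (\ref{HC}) there are $g'$ and $n\geq3$ such that
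\begin{equation}\label{add2}
\big|\log\pi\big(b^{|V\setminus I|}\big)-g'|V|\big|\leq2\delta|V|+o(|\Delta|)
\end{equation}
whenever the points of $V$ are at least $n$ apart. Let $V_0$ be the set of $v\in2n\Z^d$ with $v,v+e_1\in\Delta$. Its points are even, and it has positive density.

\medskip\noindent
{\bf I: Upper bound on $g'$.} Form $V$ by choosing either $v$ or $v+e_1$ for each $v\in V_0$. These two points cannot both be in $I$. So the sum of $b^{|V\setminus I|}$ over the $2^{|V_0|}$ choices is at most $(1+b)^{|V_0|}$. Letting $\Delta\uparrow\Z^d$ in (\ref{add2}), we get
\begin{equation}\label{up}
g'\leq\log\tfrac56+2\delta .
\end{equation}

\medskip\noindent
{\bf II: The even phase.} Let $B$ be the event that $I$ contains all even points of the outermost layer of $\Delta$. Changing $I$ in the two outermost layers shows that $\pi(B)\geq e^{-O(|\partial\Delta|)}$. We claim that
\begin{equation}\label{Pei}
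\pi(v\notin I\,|\,B)\leq p:=C/\lambda\qquad\text{for even }v\in\Delta,
\end{equation}
with $C=C(d)$. We use the shift argument of Dobrushin \cite{Dob} (see also \cite{GK}).

Let $I\in B$ contain an odd point $o$. Take the component of $o$ in $N[I_{\rm odd}]$ and fill its holes. The resulting set $\Gamma$ avoids the outermost layer of $\Delta$. Each of the $m$ edges leaving $\Gamma$ joins an even point of $\Gamma$ to an odd point outside, and neither point is in $I$. Choose a unit vector $e=e(\Gamma)$ for which $\Gamma_0=\{v\in\Gamma:v-e\notin\Gamma\}$ has at least $m/2d$ points, and put
\[
I'=(I\setminus\Gamma)\cup\big((I\cap\Gamma)+e\big)\cup\Gamma_0 .
\]
The last two sets are disjoint subsets of $\Gamma$, so they have no neighbor in $I\setminus\Gamma$. The points of $\Gamma_0$ are all even. If $v\in\Gamma_0$ were a neighbor of $u+e$ with $u\in I\cap\Gamma$, then $u$ would be a neighbor of $v-e\notin\Gamma$, which is impossible. Thus $I'$ is independent. It lies in $B$, it has $|I|+|\Gamma_0|$ points, and together with $\Gamma$ it determines $I$.

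Now compare the expansions of $\log\Xi(I,\emptyset)$ and $\log\Xi(I',\emptyset)$. For a polymer $A$, take the smallest box containing $A$ and enlarge it by $12$. If this box lies outside $\Gamma$, then $\varphi_{I'}(A)=\varphi_I(A)$. If it lies inside $\Gamma$, then $\varphi_{I'}(A+e)=\varphi_I(A)$. Every unmatched term has its box within distance $1$ of an edge leaving $\Gamma$. For small $\chi_1$ these terms add up to at most $m$ in absolute value. Hence $\pi(I)\leq e^m\lambda^{-m/2d}\pi(I')$.

Both $\Gamma$ and its complement are connected, so at most $C^m$ sets $\Gamma\ni o$ have $m$ outgoing edges. Summing over $m\geq2d$ gives $\pi(o\in I|B)\leq C/\lambda$ for large $\lambda$. Finally, if neither an even point nor any of its neighbors is in $I$, then adding it multiplies the weight by at least $\lambda e^{-\delta}$. This proves (\ref{Pei}).

\medskip\noindent
{\bf III: Lower bound on $g'$.} By (\ref{Pei}), the event $|V_0\setminus I|\leq2p|V_0|$ has probability at least $\frac12\pi(B)$. On this event, replace $I$ by $(I\setminus N[V_0])\cup V_0$. This changes at most $2(2d+1)p|V_0|$ points. Each image has at most $\sum_{j\leq2p|V_0|}\binom{|V_0|}{j}4^{dj}$ preimages. Therefore
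\[
\pi\big(b^{|V_0\setminus I|}\big)\geq\pi(V_0\subset I)
\geq\exp\Big(-C\frac{\log\lambda}{\lambda}|V_0|-O(|\partial\Delta|)\Big).
\]
For large $\lambda_0$, (\ref{add2}) gives $g'\geq-3\delta$. This contradicts (\ref{up}).
\end{proof}

\section{Loss of Gibbsianness between two product measures}\label{S4}

Let $\nu$ be the product measure with $\nu(\si(x)=-1)=q/(1+q)$, where $q>1$, and let
\begin{equation}\label{FArates}
c(x,\si)=1\{\si(y)=+1\text{ for all neighbors }y\text{ of }x\}+\ep .
\end{equation}
These rates do not depend on $\si(x)$, so they define a Glauber dynamics for $U_\mu=0$. This is the $2d$-spin facilitated Fredrickson--Andersen model \cite{FAn}, with its constraint softened in the manner of \cite{EJCG}.

\begin{theorem}\label{FA}
Let $\lambda_1>\lambda_0$. If $q$ is large enough and $0<\ep\leq q^{-2d-1}$, then $\nu S(t)$ is not Gibbs for $\lambda_0/q\leq t\leq\lambda_1/q$.
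\end{theorem}

\begin{proof}
Take $L=1$ and $\eta\equiv+1$, and let $\eta^V$ have its minus spins on the independent set $V$. In (\ref{Z}), $e^W$ is $q$ raised to the increase in the number of minus spins.

Give each site a clock of rate $1$, which flips the spin if the constraint holds, and an {\em error clock} of rate $\ep$, which always flips it. Let $Y$ and $X$ be the sets of sites where these two clocks, respectively, ring in $[0,t]$. Let $I_0$ consist of the isolated points of $Y$ outside $N[V]$, and put $I=I_0\cup V$ and $J=Y\setminus I_0$. Then $I$ is independent. Given $I$, the set $J$ is an arbitrary subset of $\Delta\setminus N[I_0]$ whose isolated points lie in $N[V]$.

We measure weights relative to the probability $z_\Delta=e^{-(1+\ep)t|\Delta|}$ that no clock rings. A site of $I_0\setminus N[X]$ flips freely and has weight
\[
\lambda=q\sinh t+\cosh t-1\geq\lambda_0 .
\]
Given $X$ and $Y$, the connected components of $X\cup Y$ evolve independently. Extract a factor $\lambda$ for each point of $I_0$, and group what remains according to the maximal polymers in $X\cup J$. This gives (\ref{HC}) with $a=1/\lambda$ and $b=0$, and the weights have the required locality.

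It remains to bound the weights. Consider the sites of $J\setminus N[X]$ that start as plus and end as minus. No two are neighbors, because the one that turned last would have been blocked. None is isolated in $J$, because it would then have a frozen minus neighbor in $V$. An independent subset of a connected set with at least two points contains at most a fraction $2d/(2d+1)$ of that set. So there are at most $2d|J|/(2d+1)$ such sites. Also $|N[X]|\leq(2d+1)|X|$ and $\lambda\geq e^t-1$. The weight of a pair $(X,J)$ is therefore at most
\[
\big[(e^t-1)q^{2d/(2d+1)}\big]^{|J|}\,\big[(e^{\ep t}-1)q^{2d+1}\big]^{|X|}.
\]
Both brackets tend to zero as $q\to\infty$, uniformly in the allowed $t$ and $\ep$. A polymer $K$ arises from at most $3^{|K|}$ pairs. So Proposition \ref{crit} applies.
\end{proof}

\noindent{\bf Remark:} This measure is Gibbs for small $t$ by \cite{EFHR,LNR}, and for large $t$ by Theorem \ref{large} below. It thus shows both loss and recovery.

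\section{Arbitrary temperatures}\label{S5}

\subsection{Results}

Let $U_\nu$ and $U_\mu$ be inequivalent, and let $\nu\in\G(U_\nu)$ be translation invariant.

\begin{theorem}\label{main}
Let $\TG\subset[0,\infty)$ and $\TN\subset(0,\infty)$ be disjoint compact sets. There is a Glauber dynamics for $U_\mu$ such that:
\begin{enumerate}
\item $\nu S(t)$ is Gibbs for all $t\in\TG$;
\item $\nu S(t)$ is not Gibbs for all $t\in\TN$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{rare}
Let $\TN\subset(0,\infty)$ be compact, and let $c_0$ be the rates of any Glauber dynamics for $U_\mu$. For every large $\ell$ there is a Glauber dynamics for $U_\mu$, with rates $c$, such that:
\begin{enumerate}
\item $c(x,\si)=c_0(x,\si)$ unless $\si\equiv+1$ on some cube of side $\ell$ within distance $6\ell$ of $x$;
\item $\nu S(t)$ is not Gibbs for all $t\in\TN$.
\end{enumerate}
\end{theorem}

In the construction, slow spins (switches) set the speed of large groups of fast spins (registers). In (\ref{Z}) the registers then generate a strong coupling between the switches, which peaks at times of our choice. We may assume that $\TN\neq\emptyset$. Constants $C,c>0$ may depend on $d$, the interactions, $\TG$ and $\TN$, but not on the parameters $k,\ell,\ep$ below.

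\subsection{A single spin}

Choose a configuration $\xi$ on $[-R,R]^d\setminus\{0\}$ with $\nu_0(\cdot|\xi)\neq\mu_0(\cdot|\xi)$, and put $h_s=\mu_0(s|\xi)/\nu_0(s|\xi)$ for $s=\pm$. One of $h_+,h_-$ is larger than $1$ and the other is smaller. Suppose that a spin with frozen surroundings $\xi$ starts at $s$ and is resampled with total intensity $u$. Its contribution to (\ref{Z}) is $e^{\psi_s(u)}$, where
\[
\psi_s(u)=\log\big(h_s+(1-h_s)e^{-u}\big).
\]
The functions $\psi_s$ are monotone and Lipschitz.

\begin{lemma}\label{peak}
There are $\omega_0,\omega_1,u_*>0$ and a sign $s_*$ such that
\[
D(u)=\max_{s}|\psi_s(\omega_1u)-\psi_s(\omega_0u)|
\]
attains its maximum $D_*>0$ only at $u_*$, and such that, near $u_*$,
\begin{equation}\label{Dform}
D(u)=\psi_{s_*}(\omega_1u)-\psi_{s_*}(\omega_0u).
\end{equation}
\end{lemma}

\begin{proof}
For $\omega>1$ let $E_s(u)=\psi_s(\omega u)-\psi_s(u)$. In the variable $y=e^{-u}$,
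\[
e^{E_s}=\frac{h_s+(1-h_s)y^\omega}{h_s+(1-h_s)y}.
\]
This equals $1$ at $y=0$ and $y=1$. The numerator is strictly concave or strictly convex, and the denominator is positive and affine. So $|E_s|$ has exactly one maximizer. The maximum equals $|\log\frac12(1+h_s^{-1/2})|$ for $\omega=2$, and tends to $|\log h_s|$ as $\omega\to\infty$.

If $h_+h_-\neq1$, then the two maxima differ for large $\omega$. If $h_+h_-=1$, then they differ for $\omega=2$, since $(1+h^{1/2})(1+h^{-1/2})>4$ for $h\neq1$. Fix such an $\omega$ and let $s_*$ have the larger maximum. Take $(\omega_0,\omega_1)=(1,\omega)$ if $h_{s_*}>1$, and $(\omega,1)$ otherwise.
\end{proof}

Since $D$ vanishes at $0$ and at $\infty$, the set $\{D\geq\theta\}$ shrinks to $u_*$ as $\theta\uparrow D_*$. Fix
\begin{equation}\label{theta}
\theta\in\big((1-\tfrac1{4d})D_*,\,D_*\big)
\end{equation}
so large that (\ref{Dform}) holds on $\{D\geq\theta\}$, and that $D(u_*t/t')<\theta$ for all $t\in\TG$ and $t'\in\TN$. The open sets $\{t:D(u_*t/t')>\theta\}$, $t'\in\TN$, cover $\TN$. By compactness there are $\rho_1,\dots,\rho_m>0$ and $\gamma>0$ with
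\begin{equation}\label{window}
\max_jD(\rho_jt)\leq\theta-\gamma\quad(t\in\TG),\qquad
\max_jD(\rho_jt)\geq\theta+\gamma\quad(t\in\TN).
\end{equation}

\subsection{The rates}

We first choose $k$ large, then $\ell$ large, and then $\ep$ small. Put
\[
L=6\ell+1,\qquad\alpha=e^{-2dk\theta}.
\]
Call $[-\ell,\ell]^d$ the {\em core} and $[-3\ell,3\ell]^d$ the {\em window}. Select $1+dk$ {\em mobile sites} whose $R$-neighborhoods are disjoint and lie in $(-\ell,\ell)^d$. One of them, the origin, is the {\em switch}. The others form $d$ {\em registers} of $k$ sites each.

For each {\em type} $(j,p)\in\{1,\dots,m\}\times\{1,2\}$, fix a pattern on the non-mobile sites of the window. It is $+1$ outside the core, $-1$ on the boundary of the core, and a translate of $\xi$ around each mobile site. The remaining sites of the core are used to make the $2m$ patterns distinct. A {\em gadget at $z$} is an occurrence of one of these patterns, translated by $z$.

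\begin{lemma}\label{overlap}
In any configuration, the core of a gadget does not meet the window of another gadget.
\end{lemma}

\begin{proof}
Suppose that it does. If the two cores meet, then the first lies in the second window and has a face outside the second core. If they do not meet, then the second window contains a boundary site of the first core. In both cases some boundary site of the first core lies in the second window and outside the second core. Its spin would have to be both $-1$ and $+1$.
\end{proof}

Call $x$ {\em covered} in $\si$ if it lies in the window of a gadget of $\si$ or of $\si^x$. Let $\kappa_0\equiv\ep$ for Theorem \ref{main}. For Theorem \ref{rare} let $\kappa_0$ be the mobility of $c_0$, take $\TG=\emptyset$, and let $\ell$ exceed the range of $\kappa_0$. Set $\kappa=\kappa_0$ at uncovered sites and $\kappa=\ep+\kappa_1$ at covered sites, where $\kappa_1$ is defined as follows.
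\begin{itemize}
\item If $x$ is the switch of a gadget of type $(j,p)$, then $\kappa_1=p\alpha$.
\item Let $x$ be in the $i$-th register of a gadget of type $(j,p)$ at $z$. Then $\kappa_1=\rho_j\omega_1$ if there is a gadget at $z+Le_i$ and $\si(z+Le_i)\neq\si(z)$. Otherwise $\kappa_1=\rho_j\omega_0$.
\item In all other cases $\kappa_1=0$.
\end{itemize}
The function $\kappa$ is positive, local and translation invariant, and it does not depend on $\si(x)$. So (\ref{rates}) defines a Glauber dynamics for $U_\mu$. Part 1 of Theorem \ref{rare} holds, because a window contains two disjoint plus cubes of side $\ell$.

\subsection{Factorization}

We construct the process in $\la$ from independent Poisson clocks at all sites. Each ring carries uniform labels, which decide whether it is accepted and what the new spin is. The term $\ep$ is realized by {\em error clocks} of rate $\ep$. The term $\kappa_1$ is realized by {\em switch clocks} of rate $2\alpha$ and by {\em register clocks}. If $\kappa_0\equiv\ep$, then the error clocks act at uncovered sites too. Otherwise uncovered sites use further clocks.

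Let $X$ be the set of sites whose error clock rings in $[0,t]$. Let $\zeta$ denote all the switch clocks with their labels. A gadget of the starting configuration $\eta$ is {\em intact} if its window avoids $X$. It is {\em marked} if its switch clock has a ring that its type accepts, an event of probability $1-e^{-p\alpha t}$ when the switch is in $\la$. We call $\eta$ an {\em array} if it has a gadget at every point of $L\Z^d$. From now on, either $\kappa_0\equiv\ep$ or $\eta$ is an array.

If $X=\emptyset$, then only mobile sites flip, as the proof below shows. Each switch then follows its own clock, and given the switches the register spins are independent. Thus
\[
F(\zeta):=\E^\la_\eta\big[e^W\,\big|\,\zeta,\ X=\emptyset\big]
\]
is a product over gadgets. Each switch contributes a factor between $1/C$ and $C$. Each register site $x\in\la$ of a gadget of type $(j,p)$ contributes
\begin{equation}\label{reg}
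\exp\psi_{\eta(x)}\big(\rho_j[\omega_0(t-\tau)+\omega_1\tau]\big),
\end{equation}
where $\tau$ is the time during which its register runs at speed $\rho_j\omega_1$. Write $F(0)$ for the value of $F$ when no gadget is marked. A switch influences at most $2d$ registers. Since $\psi_s$ is monotone, the switches can change the contribution of one register by a factor of at most $e^{kD(\rho_jt)}$.

\begin{lemma}\label{fact}
Let $X_1,X_2,\dots$ be the components of $X$ when sites at distance at most $5L$ are joined. Then
\[
\E^\la_\eta\big[e^W\,\big|\,\zeta,X\big]=F(\zeta)\prod_if(X_i,\zeta),
\qquad0<f(X_i,\zeta)\leq C_L^{|X_i|}.
\]
The constant $C_L$ does not depend on $\ep$. The factor $f(X_i,\zeta)$ depends, in a translation-invariant way, only on $X_i$ and on $\eta,\zeta,\la$ within distance $4L$ of $X_i$.
\end{lemma}

\begin{proof}
While a gadget is present, its window is covered and contains no mobile site of another gadget (Lemma \ref{overlap}). So an intact gadget persists, and only its mobile sites flip in its window.

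All other flips occur within distance $L$ of $X$. For an array this is clear, since the windows tile $\Z^d$. If $\kappa_0\equiv\ep$, then every flip that is not an error is the flip of a mobile site. By Lemma \ref{overlap} such a flip neither creates nor destroys a gadget. So a gadget that is present at some time, and whose window avoids $X$, is an intact gadget of $\eta$.

The switch of an intact gadget is determined by $\zeta$. Its register spins influence no other flip. Indeed, their $R$-neighborhoods are frozen, no other gadget can have them in its window, and uncovered sites are more than $2\ell$ away.

All rates have range less than $2L$. Hence, given $\zeta$, the flips outside intact windows that belong to different $X_i$ are independent. A gadget at distance more than $2L$ from $X$ contributes the same factor as it does to $F$. Assign each other gadget to the unique $X_i$ within distance $2L$ of it. Define $f(X_i,\zeta)$ as the conditional expectation of the part of $e^W$ that comes from the flips assigned to $X_i$, divided by the factors of the assigned gadgets in $F$. Numerator and denominator involve at most $(6L+1)^d|X_i|$ sites, which gives the bound.
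\end{proof}

From here on, the cells are the windows centered at the points $Lv$, $v\in\Z^d$.

\subsection{Gibbsianness on $\TG$}

\begin{proof}[Proof of Theorem \ref{main}, part 1]
Let $t\in\TG$ and let $\eta$ be arbitrary. Call the sites of $X$ and the switches of marked gadgets {\em defects}. Let $z_\la(\eta)$ be the contribution to $Z_\la(\eta)$ of the event that there is no defect. Then $\log z_\la(\eta)$ is a sum of local terms of bounded range.

Condition on the set of defects. The clocks remain independent. Split the set of cells that contain a defect into its maximal polymers. Defects in different polymers are more than $10L$ apart. By Lemma \ref{fact}, the conditional expectation of $e^W/F(0)$ factorizes over these polymers. So
\[
Z_\la(\eta)=z_\la(\eta)\,\Xi_\la(\eta),
\]
where the weight of a polymer depends on $\eta$ and $\la$ only within $10$ cells of it.

By (\ref{window}), a marked gadget contributes to this weight at most
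\[
(e^{2\alpha t}-1)\,Ce^{2dk(\theta-\gamma)}\leq Ce^{-2dk\gamma},
\]
and a site of $X$ contributes at most $(e^{\ep t}-1)C_L$. By Lemma \ref{overlap} a cell contains at most $2^d$ switches. Thus the gas is $\chi$-dilute with
\[
\chi=\big(1+Ce^{-2dk\gamma}\big)^{2^d}\big(1+(e^{\ep t}-1)C_L\big)^{L^d}-1 .
\]
This is as small as we wish, uniformly in $\eta$ and $t\in\TG$, if $k$ is large and then $\ep$ is small.

Apply Lemma \ref{KPl} to $\log\Xi_\la(\eta^x)-\log\Xi_\la(\eta)$. Only polymers within $10$ cells of $x$ contribute. Each term is independent of $\la$ once $\la$ is large, and the terms have a summable bound that is uniform in $\eta$ and $\la$. So Lemma \ref{suff} applies.
\end{proof}

\subsection{Non-Gibbsianness on $\TN$}

\begin{proof}[Proof of part 2 of Theorems \ref{main} and \ref{rare}]
Let $t\in\TN$. Choose $j$ with $D(\rho_jt)\geq\theta+\gamma$, and abbreviate $D=D(\rho_jt)$. Let $\eta$ be the array of gadgets of type $(j,1)$ with all switches $+1$ and all register spins $s_*$. Let $\eta^V$ have type $(j,2)$ in the cells of $V$. The registers correspond to the edges of the lattice of cells, and $F(0)$ does not depend on $V$.

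Let $Y\subset\Delta$ be the set of marked cells, $I$ the set of its isolated points, and $J=Y\setminus I$. Given $I$, the set $J$ is an arbitrary subset of $\Delta\setminus N[I]$ without isolated points. The ratio $F(\zeta)/F(0)$ is a product of factors $F_{Y'}$ over the connected components $Y'$ of $Y$, and $F_{Y'}$ depends only on the clocks of the switches in $Y'$.

\medskip\noindent
{\bf I: Isolated points.} A cell $v\in I$ of type $(j,p)$ in the interior of $\Delta$ has activity
\[
\lambda^{(p)}=e^{p\alpha t}\,\E\big[F_{\{v\}};\,v\text{ marked}\big].
\]
The event of exactly one accepted ring contributes $p\alpha A$, where $A$ does not depend on $p$. Restrict this ring to the time interval $[0,1/k]$ and require that it flips the switch. Then (\ref{Dform}) and (\ref{reg}) give $A\geq ck^{-1}e^{2dkD}$. Two or more rings contribute at most $C\alpha^2e^{2dkD}$. Hence $\lambda^{(p)}=p\alpha A(1+O(k\alpha))$. For large $k$ it follows that
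\[
\lambda:=\lambda^{(1)}\geq ck^{-1}e^{2dk\gamma}\geq\lambda_0,\qquad
b:=\lambda^{(1)}/\lambda^{(2)}\leq\tfrac23 .
\]
The product of the activities over $I$ is $\lambda^{|I|}b^{|V\setminus I|-|V|}$, up to a factor $e^{O(|\partial\Delta|)}$ from the boundary cells.

\medskip\noindent
{\bf II: The remainder.} Condition on $X$ and $Y$, and tilt the law of the switch clock of each $v\in I$ by $F_{\{v\}}$. The clocks are still independent. By Lemma \ref{fact}, what is left after extracting the activities factorizes over the maximal polymers in the set of cells that meet $X$ or belong to $J$. This gives (\ref{HC}) with $a=e^{-\alpha t}/b$, and the weights have the required locality and translation invariance.

A component of $J$ with $n\geq2$ cells contains at least $n-1\geq n/2$ edges. It therefore touches at most $(2d-\frac12)n$ registers. So each cell of $J$ contributes at most
\[
C\alpha\,e^{(2d-\frac12)kD_*}=C\exp\big(-2dk\big[\theta-(1-\tfrac1{4d})D_*\big]\big),
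\]
which tends to zero as $k\to\infty$ by (\ref{theta}). Each site of $X$ contributes at most $(e^{\ep t}-1)C_L$. For large $k$ and then small $\ep$, the gas is $\chi_1$-dilute, uniformly in $t\in\TN$. Proposition \ref{crit} completes the proof.
\end{proof}

\section{Infinite-temperature dynamics at large times}\label{S6}

\begin{theorem}\label{large}
Let $\mu$ be a product measure, and take any Glauber dynamics for $U_\mu$. There is a $c>0$ such that the following holds.
\begin{enumerate}
\item For all large $t$ and all $\nu\in\G(U_\nu)$, the law of $(\si_0,\si_t)$ is Gibbs for the interaction $U_\nu(A,\si)+U_\mu(A,\eta)+\Phi_t(A,\si,\eta)$. Here $\Phi_t$ depends only on the dynamics, and
\[
\sup_x\sum_{A\ni x}|A|\,\|\Phi_t(A)\|_\infty\leq e^{-ct}.
\]
\item If $U_\nu$ satisfies (\ref{Dob}), then $\nu S(t)$ is Gibbs for all large $t$.
\end{enumerate}
\end{theorem}

For almost constant rates, a representation of this kind is given in \cite{MN} and \cite[Section 6.2]{EFHR}. Here the rates contain no small parameter. The proof combines hypercontractivity with finite speed of propagation, as in \cite{SZ}. Related expansions on large blocks have been used for quantum ground states \cite{Yar} and for noisy quantum circuits \cite{NRG}.

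\begin{proof}
{\bf I: Splitting the generator.} Let $\kappa_-\leq\kappa\leq\kappa_+$, and let $R$ bound the range of $\kappa$. Write $E_A$ for integration of the spins in $A\cap\la$ against $\mu$. The generator in $\la$ is
\[
\kappa_-\sum_{x\in\la}(E_x-1)+\kappa_+\sum_{x\in\la}(Q_x-1),\qquad
Q_x=1+\frac{\kappa(x,\cdot)-\kappa_-}{\kappa_+}(E_x-1).
\]
Each $Q_x$ is a Markov operator that preserves $\mu$, so it is a contraction on every $L^p(\mu)$. Let $N_s$ be the product semigroup generated by the first sum. Place Poisson clocks of rate $\kappa_+$ at the sites of $\la$. Given a function $g=g_0$, define $g_s$ by applying $N$ between rings and $Q_x$ at each ring at $x$. Then $S_\la(t)g=\E g_t$, where $\E$ averages over the clocks.

The logarithmic Sobolev inequality on two points tensorizes. So there is a $\gamma'>0$, independent of $\la$, such that \cite{Gro,DSC}
\begin{equation}\label{hyp}
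\|N_s\|_{p\to p'}\leq1\qquad\text{if }0<p'-1\leq e^{\gamma's}(p-1).
\end{equation}

Define the {\em cone} of a set of sites as follows. Start from its $R$-neighborhood. Whenever a clock rings in the current set before time $t$, add the $R$-neighborhood of that site. Whether the cone equals a given set depends only on the clocks in that set. Induction over the rings gives three facts.
\begin{itemize}
\item[(a)] $g_s$ depends only on spins and clocks in the cone of the support of $g$.
\item[(b)] $(gg')_s=g_sg'_s$ if the two cones are disjoint.
\item[(c)] If $E_Bg=0$ and $B'$ contains the cone of $B$, then $E_{B'}g_s=0$ for $s\leq t$.
\end{itemize}
For (c), note that $E_A$ commutes with $N_s$, and with $Q_x$ when $x$ is more than $R$ away from $A$. For the other $x$, use $E_{A\cup\{x\}}Q_x=E_{A\cup\{x\}}$.

\medskip\noindent
{\bf II: Polymer representation.} Let $\la$ be a union of cubic blocks of side $\ell=\lceil C_1t\rceil$. Let $B^+$ be the union of a block $B$ and the $3^d-1$ blocks around it. Call $B$ {\em bad} if its cone leaves $B^+$, and {\em good} otherwise. This depends only on the clocks in $B^+$. A bad block requires a time-ordered chain of $n=\lfloor\ell/R\rfloor-1$ rings, with steps of length at most $R$. Its probability is therefore at most
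\[
(3\ell)^d\,\frac{[\kappa_+(2R+1)^dt]^n}{n!}\leq e^{-t},
\]
if the constant $C_1$ is large and $t$ is large.

For a set $A$ of blocks put
\[
g^A(\si)=\prod_{B\in A}\Big(\frac{1\{\si_B=\eta_B\}}{\mu[\eta_B]}-1\Big),
\]
and let $K(A)$ be the set of blocks of $\la$ that meet the cone of $A$. The transition probabilities satisfy $p^\la_t(\si,\eta)/\mu[\eta_\la]=\sum_A\E g^A_t(\si)$. Split $K(A)$ into its maximal polymers. By (a), (b) and the independence of the clocks, this sum is a polymer gas with weights
\[
w(K)=\sum_{\emptyset\neq A\subset K}\E\big[g^A_t(\si);\,K(A)=K\big].
\]

\medskip\noindent
{\bf III: Bound on the weights.} Fix clocks with $K(A)=K$. Suppose that $A$ contains $r\geq0$ good blocks with disjoint sets $B^+$. By (c), every term of $g^A_s$ in the orthogonal product basis of $L^2(\mu)$ has degree at least $r$. Hence
\[
\|g^A_{2t/3}\|_2\leq e^{-\kappa_-rt/3}\|g^A_{t/3}\|_2 .
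\]
Put $p=1+e^{-\gamma't/3}$ and $p'=1+e^{\gamma't/3}$. Using (\ref{hyp}) between the rings, we get
\[
\|g^A_{t/3}\|_2\leq\|g^A\|_p,\qquad\|g^A_t\|_{p'}\leq\|g^A_{2t/3}\|_2 .
\]
These functions depend on at most $\ell^d|K|$ spins. So passing from $L^1$ to $L^p$, or from $L^{p'}$ to $L^\infty$, costs a factor of at most $\exp(C\ell^d|K|e^{-\gamma't/3})$. Since $\|g^A\|_1\leq2^{|A|}$, we obtain for large $t$
\begin{equation}\label{sup}
\|g^A_t\|_\infty\leq4^{|K|}e^{-\kappa_-rt/3}.
\end{equation}

Every block of $K$ is within block distance $2$ of $A$ or of a bad block of $K$. Indeed, if it is farther from $A$, then the chain of rings that reaches it has a last ring at block distance $2$ from it, and the block of that ring is bad. Put $\vartheta=\frac12\,15^{-d}$. It follows that there are at least $\vartheta|K|$ good blocks in $A$, or at least $\vartheta|K|$ bad blocks in $K$, with disjoint sets $B^+$. In the first case use (\ref{sup}) with $r\geq\vartheta|K|$. The second case has probability at most $2^{|K|}e^{-\vartheta t|K|}$, and there we use (\ref{sup}) with $r=0$. Summing over $A$ gives
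\[
|w(K)|\leq(Ce^{-2ct})^{|K|}\qquad\text{for some }c>0 .
\]

\medskip\noindent
{\bf IV: Conclusion.} By Lemma \ref{KPl}, for large $t$,
\[
p^\la_t(\si,\eta)=\mu[\eta_\la]\exp\sum_A\varphi(A,\si,\eta),\qquad
|\varphi(A,\si,\eta)|\leq(Ce^{-2ct})^{|A|}.
\]
If $A$ does not touch the boundary of $\la$, then $\varphi(A)$ is independent of $\la$ and depends only on the spins in the blocks of $A$. Define $\Phi_t$ on the union of these blocks to be $-\varphi(A)$. The stated bound holds because $\ell^d=O(t^d)$. The flip derivatives of the joint law of $(\si_0,\si_t)$ converge uniformly as $\la\uparrow\Z^d$, in both layers. This proves part 1.

For part 2, the interaction $U_\nu+\Phi_t(\cdot,\cdot,\eta)$ satisfies (\ref{Dob}) for all $\eta$ when $t$ is large. It thus has a unique Gibbs measure. This measure depends continuously on $\eta$, and it is the conditional law of $\si_0$ given $\si_t=\eta$. The flip derivative of $\nu S(t)$ is the integral, against this measure, of the positive continuous flip derivative of the joint law. So it is positive and continuous (compare \cite{FP} and \cite[Section 3.4]{EFHR}).
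\end{proof}

\section{Discussion}\label{S7}

\subsection{Dynamical interpretation}

In \cite{EFHR} an improbable configuration is explained either by nature (it was there at the start) or by nurture (the dynamics produced it); see also \cite{EFHR2}. There the competing histories come from the two phases of the initial Hamiltonian. Here they come from the dynamics.

In Section \ref{S4}, a plus region seen at time $t$ is best explained by as many initial minus spins as possible. Neighboring minus spins block each other, so the best explanations put them on the even or on the odd sublattice. In Section \ref{S5}, it pays to change the speed of all registers, but only near the time at which their two speeds give the most different predictions. The cheapest way to do so is to flip all even switches or all odd switches. In both cases the conditioned past is a crystal, although neither Hamiltonian need have a phase transition.

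This differs from the space-time transitions of soft kinetically constrained models studied in \cite{EJCG}. Those bias the activity of long trajectories, whereas we condition on the spins at a single finite time.

\subsection{Open problems}

\begin{enumerate}
\item {\bf Standard rates.} Theorem \ref{main} shows that no bound on the number of transitions can follow from the Hamiltonians alone. It does not decide the conjecture of \cite{EFHR} that the zero-field Ising model under independent flips has a single transition. Nor does it describe the heat-bath dynamics at low temperature.
\item {\bf Attractive rates.} The rates constructed here are not attractive. Does an attractive Glauber dynamics between two ferromagnets above their critical temperatures keep the Gibbs property at all times?
\item {\bf Transition times.} We do not control the gaps between $\TG$ and $\TN$. Can a finite-range dynamics have infinitely many transitions in a bounded time interval?
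\item {\bf Large times.} Can the expansion of Section \ref{S6}, which uses the product structure of $\mu$, be carried out for every completely analytic $U_\mu$?
\end{enumerate}

\end{document}
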